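\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.4in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{notation}{Notation}

\newcommand{\R}{\mathbb R}
\newcommand{\W}{\mathcal W}
\newcommand{\X}{\mathcal X}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\ls}{\lesssim}
\newcommand{\gs}{\gtrsim}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\diam}{\operatorname{diam}}

\title[The Patterson-Sullivan construction for Anosov flows]{A short proof of the Patterson-Sullivan construction for Anosov flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
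We give a short proof of Butler's theorem that, for a transitive Anosov flow, the exponentially weighted volumes on a center-unstable leaf can be renormalized to converge to the Hausdorff measure of the Hamenst\"adt metric. The argument rests on the fact that every unstable ball embeds in every other one, along center-stable leaves, with bounded distortion. This gives Ahlfors regularity by counting and identifies the limit by Lebesgue differentiation, so that the whole family converges. We also deduce the Gromov hyperbolicity of the leaves, with an explicit constant, from a single length estimate.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

In negative curvature the leaf measures of the measure of maximal entropy can be obtained by the method of Patterson and Sullivan \cite{Pat76}, \cite{Sul79}: one damps a measure on the space by an exponential weight and lets the exponent fall to its critical value, so that the mass escapes to the boundary. For a general transitive Anosov flow these leaf measures were built by Margulis \cite{Mar70}. Hamenst\"adt \cite{Ham89} and Hasselblatt \cite{Has89} then recognized them as Hausdorff measures of a dynamically defined metric. A direct dimension theoretic construction is due to Climenhaga-Pesin-Zelerowicz \cite{CPZ19}, and to Climenhaga \cite{Cli20} for flows.

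Butler \cite{Bu25} recently carried the Patterson-Sullivan method over to Anosov flows, with a center-unstable leaf in the role of the negatively curved space. His proof studies geodesics through the Hessian of a height function, establishes hyperbolicity, uniformizes the leaf, and takes two successive limits of measures on cones. Our purpose is to reach his conclusions by a shorter route.

We fix the setting. Let $f^t$ be the flow of a $C^1$ unit vector field $\dot f$ on a closed manifold $M$ with a continuous Riemannian metric, and put $E^c=\R\dot f$. Following \cite{Bu25}, a \emph{weak expanding foliation} is a foliation $\W^{cu}$ tangent to an orthogonal sum $E^u\oplus E^c$, where $E^u$ is tangent to an invariant subfoliation $\W^u$ and, for some $C_u\geq1$ and $a>0$,
\begin{equation}\label{expansion}
\|Df^tv\|\geq C_u^{-1}e^{at}\|v\|,\qquad v\in E^u,\ t\geq0.
\end{equation}
The center-unstable foliation of an Anosov flow is the basic example. Let $\X_x$ be the universal cover of $\W^{cu}(x)$ with the induced metric. We will see that $\X_x=\W^u(x)\times\R$, where $(p,t)$ lies over $f^tp$. Put $b(p,t)=t$ and $\gamma_p(t)=(p,t)$ for $t\geq0$. The first result is \cite[Theorem 1.1]{Bu25} with an explicit constant.

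\begin{thm}\label{thm:hyperbolic}
If $\W^{cu}$ is a weak expanding foliation then each $\X_x$ is $\delta$-hyperbolic with $\delta=4C_u/a$. All backward orbits in $\X_x$ converge to one point $\ast$ of the Gromov boundary, and $p\mapsto[\gamma_p]$ is a bijection from $\W^u(x)$ to $\p_*\X_x=\p\X_x\setminus\{\ast\}$.
\end{thm}

Now let $f^t$ be a transitive Anosov flow with topological entropy $h$. As in \cite{Bu25} we use an adapted metric, so that $C_u=1$. Writing $d^u$ for distance within unstable leaves, the \emph{Hamenst\"adt metric} is
\[
\rho(p,q)=\exp\bigl(-a\sup\{t:d^u(f^tp,f^tq)\leq1\}\bigr).
\]
Let $\nu_x$ be its $h/a$-dimensional Hausdorff measure on $\W^u(x)$. The \emph{uniformization} $\X_{b,x}$ is obtained by multiplying the length element of $\X_x$ by $e^{-ab}$. Its completion $\bar\X_{b,x}$ is formed by adding a boundary $\p\X_{b,x}\cong\W^u(x)$, in which $p$ is the endpoint of $\gamma_p$. Let $\mu_{\sigma,x}$ be $e^{-\sigma b}$ times the Riemannian volume of $\X_x$, regarded as a measure on $\bar\X_{b,x}$. The main result is the following form of \cite[Theorem 1.3]{Bu25}.

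\begin{thm}\label{thm:PS}
There is a function $Z(\sigma)\asymp(\sigma-h)^{-1}$ on $(h,\infty)$ such that for every $x\in M$ and every compactly supported continuous function $\Phi$ on $\bar\X_{b,x}$,
\[
\lim_{\sigma\downarrow h}\frac1{Z(\sigma)}\int\Phi\,d\mu_{\sigma,x}=\int_{\p\X_{b,x}}\Phi\,d\nu_x.
\]
Moreover the $\nu_x$-measure of a $\rho$-ball of radius $r$ is $\asymp r^{h/a}$, uniformly in the ball and in $x$.
\end{thm}

The argument in \cite{Bu25} yields subsequential limits that are uniformly equivalent to $\nu_x$. Here no subsequence is needed and the limit is $\nu_x$ itself. Like the original, the proof does not presuppose the measure of maximal entropy.

There are three steps. First, a dense orbit lets us embed any unstable ball in any other, with bounded distortion, by moving points within their center-stable leaves. Second, these embeddings make packing numbers multiplicative up to a constant, which gives the Ahlfors regularity of $\nu_x$ before any limit is taken. Third, at unit scale the unstable volume looks like $g\nu_x$ for a continuous function $g$ on $M$. The theorem thus becomes a statement about time averages of $g$, and embedding a given ball near a Lebesgue point shows that any limit of these averages is constant. The proof uses neither Theorem \ref{thm:hyperbolic} nor the specification property, and it does not distinguish mixing flows from suspensions. From hyperbolic dynamics it needs only the stable manifold theorem and local product structure.

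\begin{rem}\label{credit}
The framework is Butler's. So are Lemma \ref{holonomy}, in essence, and the submultiplicativity and entropy computation in Proposition \ref{regular} \cite[Section 5]{Bu25}. The passage from self-similarity to positive and finite Hausdorff measure follows McLaughlin \cite{McL87} and Falconer \cite{Fal89}, and two-sided counting bounds of this kind go back to Bowen \cite{Bow74}; see also \cite{CPZ19}. Lemma \ref{averages} combines the Hopf argument with the density point argument familiar from Sullivan's work. For related uniqueness theorems see \cite{BM77} and \cite[Section 9]{GL08}, and for limits of pulled back volumes on one-dimensional expanding foliations see \cite{BSYY}.

A discrete relative of Lemma \ref{projection} appears late in \cite[Section 2]{Bu25}, where it serves to describe the visual metric. Our observation is that it can be proved first, and then replaces the analysis of geodesics. Hyperbolicity of similar spaces is proved by distance formulas in \cite{KKSS} and by isoperimetric inequalities in \cite{WZ24}. We do not treat the separate theorem of \cite{Bu25} on doubling and Poincar\'e inequalities.
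\end{rem}

Section \ref{sec:cones} proves Theorem \ref{thm:hyperbolic}, Section \ref{sec:uniform} describes the completion $\bar\X_{b,x}$, and Section \ref{sec:measure} proves Theorem \ref{thm:PS}. For the latter, one may skip from Lemma \ref{projection} to the definition of $\rho$ at the end of Section \ref{sec:cones}.

\section{Expanding Cones}\label{sec:cones}

\begin{notation}
We write $U\ls V$ if $U\leq KV$ for a constant $K$ that does not depend on the points, radii or times involved, and $U\asymp V$ if $U\ls V\ls U$. Balls are open unless we say otherwise.
\end{notation}

We use Butler's expanding cones in product coordinates.

\begin{defn}
Let $W$ be a connected manifold with complete continuous Riemannian metrics $\|\cdot\|_t$, $t\in\R$, such that $\|v\|_t/\|v\|_u\to1$ as $t\to u$, uniformly in $v\neq0$. Suppose that
\begin{equation}\label{cone}
\|v\|_u\leq Ce^{-a(t-u)}\|v\|_t\qquad\text{for }u\leq t.
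\end{equation}
The associated \emph{expanding cone} is $\X=W\times\R$ with the metric $\|\cdot\|_t^2+dt^2$ and the height function $b(p,t)=t$.
\end{defn}

Write $d$ for the distance in $\X$ and $d_t$ for the distance of $\|\cdot\|_t$ in $W$. The function $b$ is $1$-Lipschitz, so vertical lines are geodesics. The norms $\|\cdot\|_t$ are uniformly comparable for bounded $t$, so $\X$ is complete.

For a weak expanding foliation take $W=\W^u(x)$ and $\|v\|_t=\|Df^tv\|$. This is an expanding cone with $C=C_u$. The map $(p,t)\mapsto f^tp$ to $\W^{cu}(x)$ is a local isometry with complete domain, hence a covering. Also $W$ is simply connected, because the backward flow shrinks any loop into a plaque. Thus this cone is $\X_x$.

For $x,y\in\X$ put
\[
(x|y)_b=\tfrac12\bigl(b(x)+b(y)-d(x,y)\bigr)\leq\min\{b(x),b(y)\}.
\]

\begin{lem}\label{projection}
Let $x=(p,s)$ and $y=(q,t)$. Then
\begin{align}
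(x|y)_b&\geq u-\tfrac12d_u(p,q)&&\text{if }u\leq\min\{s,t\},\label{easy}\\
d_u(p,q)&\leq\tfrac{2C}{a}\,e^{-a((x|y)_b-u)}&&\text{if }u\leq(x|y)_b.\label{key}
\end{align}
\end{lem}

\begin{proof}
For \eqref{easy}, descend from $x$ to height $u$, cross over, and ascend to $y$. For \eqref{key}, let $\gamma:[0,L]\to\X$ be a unit speed curve from $x$ to $y$, and put $k=\frac12(s+t-L)$ and $\tau_0=s-k$. As $b$ is $1$-Lipschitz,
\[
b(\gamma(\tau))\geq\max\{s-\tau,\ t-(L-\tau)\}=k+|\tau-\tau_0|.
\]
If $u\leq k$, then by \eqref{cone} the projection of $\gamma$ to $W$ has $\|\cdot\|_u$-length at most
\[
\int_\R Ce^{-a(k-u+|\tau-\tau_0|)}\,d\tau=\tfrac{2C}{a}\,e^{-a(k-u)}.
\]
Letting $L\to d(x,y)$ proves \eqref{key} for $u<(x|y)_b$, and the case of equality follows by continuity in $u$.
\end{proof}

Recall that $\X$ is \emph{$\delta$-hyperbolic} if the products $(x|y)_o=\frac12(d(x,o)+d(y,o)-d(x,y))$ always satisfy $(x|z)_o\geq\min\{(x|y)_o,(y|z)_o\}-\delta$. The Gromov boundary then consists of the sequences with $(x_n|x_m)_o\to\infty$, two being identified when $(x_n|y_n)_o\to\infty$. Geodesic rays with the same endpoint stay a bounded distance apart, and conversely \cite[Chapter 2]{BS07}. Expanding the definitions gives
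\begin{equation}\label{base}
(x|y)_o=(x|y)_b-(x|o)_b-(y|o)_b+b(o).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:hyperbolic}]
Given $x,y,z\in\X$, let $u=\min\{(x|y)_b,(y|z)_b\}$. Two applications of \eqref{key} show that the $W$-coordinates of $x$ and $z$ are within $d_u$-distance $4C/a$. So \eqref{easy} gives
\begin{equation}\label{three}
(x|z)_b\geq\min\{(x|y)_b,(y|z)_b\}-\delta_0,\qquad\delta_0=2C/a.
\end{equation}
As in the Tetrahedron Lemma \cite[Lemma 2.1.4]{BS07}, it follows that
\[
(x|z)_b+(y|o)_b\geq\min\{(x|y)_b+(z|o)_b,\ (y|z)_b+(x|o)_b\}-2\delta_0.
\]
Indeed this inequality is invariant under cyclic permutations of $(x,y,z,o)$, so we may suppose that $(x|y)_b$ is the largest of the four products on the right. Then $(x|z)_b\geq(y|z)_b-\delta_0$ and $(y|o)_b\geq(x|o)_b-\delta_0$ by \eqref{three}, and we add. Subtracting $(x|o)_b+(y|o)_b+(z|o)_b-b(o)$ from both sides and using \eqref{base} shows that $\X$ is $2\delta_0$-hyperbolic.

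By \eqref{cone} any two descending vertical rays stay a bounded distance apart, so they share an endpoint $\ast$. Comparing heights shows that $[\gamma_p]\neq\ast$. If $[\gamma_p]=[\gamma_q]$ then $d(\gamma_p(t),\gamma_q(t))$ is bounded, so $(\gamma_p(t)|\gamma_q(t))_b\to\infty$, and \eqref{key} with $u=0$ gives $p=q$.

For surjectivity fix $o=(p_0,0)$, so that $(\,\cdot\,|o)_b\leq0$, and let $x_n=(p_n,t_n)$ represent a boundary point $\xi$. After passing to a subsequence, $(x_n|o)_b$ either tends to $-\infty$ or is bounded. In the first case put $o_n=(p_0,-n)$. Since $(o_n|o)_b=-n$, \eqref{base} and \eqref{three} give
\[
(x_n|o_n)_o\geq\min\{n,-(x_n|o)_b\}-\delta_0\to\infty,
\]
so $\xi=\ast$. In the second case $(x_n|x_m)_b\to\infty$ by \eqref{base}. Hence $t_n\to\infty$, and by \eqref{key} the sequence $p_n$ is Cauchy for $d_0$, with limit $p$ say. Applying \eqref{easy} with $u$ arbitrarily large gives $(x_n|\gamma_p(n))_o\geq(x_n|\gamma_p(n))_b\to\infty$. Thus $\xi=[\gamma_p]$.
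\end{proof}

From now on $C=1$. For $p\neq q$ there is then a unique $T$ with $d_T(p,q)=1$, and the Hamenst\"adt metric is $\rho(p,q)=e^{-aT}$. By \eqref{cone},
\begin{equation}\label{rho}
d_t(p,q)\leq e^{at}\rho(p,q)\ \text{ for }t\leq T,\qquad
d_t(p,q)\geq e^{at}\rho(p,q)\ \text{ for }t\geq T.
\end{equation}
In particular $\rho(p,q)$ lies between $1$ and $d_0(p,q)$. The triangle inequality also follows: if $e^{-at}=\rho(p,q)+\rho(q,z)$ then \eqref{rho} gives $d_t(p,z)\leq1$, which says $\rho(p,z)\leq e^{-at}$. The $\rho$-balls of radius $e^{-at}$ are the $d_t$-balls of radius $1$. So $\rho$ induces the topology of $W$ and its closed balls are compact.

\begin{rem}
Taking $u=T$ in Lemma \ref{projection} shows that $|(\gamma_p(t)|\gamma_q(t))_b-T|$ is bounded in terms of $a$ for all $t\geq T$. Thus $\rho$ is a visual metric on $\p_*\X$.
\end{rem}

\section{Uniformization}\label{sec:uniform}

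Let $d_b$ be the length metric on $\X$ with density $e^{-ab}$, a deformation of the type introduced in \cite{BHK}. Let $\bar\X_b$ be its completion.

\begin{prop}\label{completion}
The identity of $\X$ extends to a homeomorphism $\bar\X_b\cong W\times(-\infty,\infty]$. On the boundary $\p\X_b=W\times\{\infty\}$ we have $d_b\asymp\rho$.
\end{prop}

\begin{proof}
For $x=(p,s)$ and $y=(q,t)$ put $m=\max\{e^{-as},e^{-at}\}$. We claim that
\begin{align}
|e^{-as}-e^{-at}|&\leq a\,d_b(x,y),\label{u1}\\
d_b(x,y)&\leq(1+2/a)\max\{m,\rho(p,q)\},\label{u2}\\
\rho(p,q)&\leq m+(1+a)\,d_b(x,y).\label{u3}
\end{align}
The first holds because $b$ is $1$-Lipschitz for $d$. For the second, descend to the height $u$ with $e^{-au}=\max\{m,\rho(p,q)\}$, cross over, and ascend. For the third, take a curve from $x$ to $y$ of $d_b$-length $\ell$ and define $u$ by $e^{-au}=m+(1+a)\ell$. By \eqref{u1} the curve stays above height $u$. Projecting it to $W$ and using \eqref{cone} gives $d_u(p,q)\leq e^{au}\ell\leq1$, that is, $\rho(p,q)\leq e^{-au}$.

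Let $(p_n,t_n)$ be $d_b$-Cauchy. By \eqref{u1}, $e^{-at_n}$ converges. If the limit is positive, then $d_b$-short curves between late terms stay in a bounded range of heights, so the sequence is $d$-Cauchy and converges in $\X$. Otherwise $t_n\to\infty$, and $p_n$ converges in $W$ by \eqref{u3}. Conversely, by \eqref{u2}, all sequences tending to $(p,\infty)$ in the product topology are $d_b$-Cauchy and have the same limit. The three inequalities pass to such limits with $e^{-a\infty}=0$. They show that distinct points $p$ give distinct limits, that the two topologies agree, and that $d_b\asymp\rho$ on the boundary.
\end{proof}

\section{Construction of the Leaf Measures}\label{sec:measure}

Let $f^t$ be a transitive Anosov flow as in Theorem \ref{thm:PS}. Write $d^M$ for distance in $M$, and $d^*$ and $B^*$ for Riemannian distances and balls in the leaves of $\W^*$, where $*\in\{u,cs\}$. An unadorned $B(x,r)$ is a $\rho$-ball in $\W^u(x)$. Thus $B(x,1)=B^u(x,1)$, and
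\begin{equation}\label{scaling}
\rho(f^tp,f^tq)=e^{at}\rho(p,q).
\end{equation}

Transitivity means that some forward orbit is dense, and then each of its tails is dense. We use three standard consequences of the stable manifold theorem and the compactness of $M$ \cite[Chapter 6]{FH19}.
\begin{enumerate}
\item[(A)] Unstable discs vary continuously in the $C^1$ topology. That is, given $R,\e>0$, if $d^M(x,y)$ is small enough then there is a $C^1$ embedding $G:B^u(x,R)\to\W^u(y)$ which is $e^\e$-biLipschitz for $d^u$ and satisfies $Gx=y$ and $d^M(p,Gp)<\e$ for all $p$.
\item[(B)] Given a small $\e>0$, if $d^M(p,q)$ is small enough then $B^{cs}(p,\e)\cap B^u(q,\e)$ is a single point $[p,q]$, which depends continuously on $(p,q)$.
\item[(C)] For each $\e>0$, $d^M(p,q)$ is bounded away from $0$ on the compact set of pairs with $d^u(p,q)=\e$.
\end{enumerate}

We first check that short center-stable holonomies are nearly isometric.

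\begin{lem}\label{holonomy}
Given $R\geq1$ and $0<\e<1$, there is $\delta>0$ such that whenever $d^M(x,y)<\delta$ there is a map $H:B(x,R)\to\W^u(y)$ which is $e^\e$-biLipschitz for $\rho$ and satisfies
\[
Hp\in\W^{cs}(p),\qquad|d^u(y,Hp)-d^u(x,p)|<\e.
\]
\end{lem}

\begin{proof}
Let $\alpha,\beta:[0,1]\to M$ be paths in unstable leaves, with $\alpha$ a shortest path between points at $d^u$-distance $1$. We claim that there is $\eta>0$ such that
\begin{equation}\label{paths}
\sup_sd^M(\alpha(s),\beta(s))<\eta\quad\Longrightarrow\quad e^{-\e}\leq d^u(\beta(0),\beta(1))\leq e^\e.
\end{equation}
For small $\eta$, (A) gives an $e^{\e/2}$-biLipschitz map $G$ with $G\alpha(0)=\beta(0)$, for which $G\alpha$ and $\beta$ are so close in $M$ that, by (C), $d^u(G\alpha(s),\beta(s))$ never equals $\e/10$. This distance vanishes at $s=0$, so it is less than $\e/10$ at $s=1$. The claim follows.

Now take $G$ from (A) for the pair $x,y$, and define $Hp=[p,Gp]$ on $B(x,3R)$. As $\delta\to0$, both $d^u(Hp,Gp)$ and $d^{cs}(p,Hp)$ tend to $0$ uniformly. The first gives the required bound on $d^u(y,Hp)$. Since $Df^t|_{E^{cs}}$ is uniformly bounded when $t$ is bounded below, the second lets us arrange that
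\[
d^M(f^tp,f^tHp)<\eta\qquad\text{whenever }e^{-at}\leq2R.
\]
Let $p,q\in B(x,R)$ with $\rho(p,q)=e^{-at}$, and let $\alpha$ be a shortest unstable path from $f^tp$ to $f^tq$. Then $f^{-t}\alpha$ stays within $\rho$-distance $e^{-at}$ of $p$, so it lies in $B(x,3R)$, and \eqref{paths} applies to $\beta=f^tHf^{-t}\alpha$. Since $\rho$ lies between $1$ and $d^u$, we get $\rho(f^tHp,f^tHq)\in[e^{-\e},e^\e]$. By \eqref{scaling} this number is $\rho(Hp,Hq)/\rho(p,q)$.
\end{proof}

The next lemma is the only place where transitivity enters.

\begin{lem}\label{similar}
There is $c\in(0,1)$ such that for all $x,y\in M$ and $r,r'>0$ there is a map $S:B(x,r)\to B(y,r')$ with $Sp\in\W^{cs}(p)$ and
\[
c\,\frac{r'}{r}\,\rho(p,q)\leq\rho(Sp,Sq)\leq\frac{r'}{r}\,\rho(p,q).
\]
\end{lem}

\begin{proof}
Composing with the flow on both sides, we may assume by \eqref{scaling} that $r=1$ and $r'=7$. Take $\delta$ from Lemma \ref{holonomy} with $R=3$ and $e^\e=2$. Choose $w\in M$ and $0<T_0<T$ such that the orbit of $w$ is $\delta$-dense during each of the intervals $[0,T_0]$ and $[T_0,T]$. There are then times $0\leq s'\leq s\leq T$ such that $f^sw$ is $\delta$-close to $x$ and $f^{s'}w$ is $\delta$-close to $y$. Let $S$ be the composition
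\[
B(x,1)\xrightarrow{\ H\ }B(f^sw,3)\xrightarrow{\ f^{s'-s}\ }B(f^{s'}w,3)\xrightarrow{\ H'\ }B(y,7),
\]
where $H$ and $H'$ come from Lemma \ref{holonomy}. The targets are correct because these two maps are $2$-Lipschitz and send the center of each ball to within distance $1$ of the next center. The map $S$ multiplies distances by factors in $[e^{-aT}/4,\,4]$, so $c=e^{-aT}/28$ works.
\end{proof}

Put $Q=h/a$, and write $\nu$ for the $Q$-dimensional Hausdorff measure of $\rho$ on whichever leaf is under discussion. By \eqref{scaling}, $\nu(f^tE)=e^{ht}\nu(E)$.

\begin{prop}\label{regular}
We have $\nu(B(x,r))\asymp r^Q$ for all $x\in M$ and $r>0$.
\end{prop}

\begin{proof}
Let $P(B,\e)$ be the largest cardinality of an $\e$-separated subset of a ball $B$, and put $N(\e)=\sup_xP(B(x,1),\e)$. By \eqref{scaling} and Lemma \ref{similar}, every ball $B$ of radius $r$ satisfies
\begin{equation}\label{PN}
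P(B,r\e)\leq N(\e)\leq P(B,cr\e)<\infty.
\end{equation}
For $\e,\e'\leq1$ and $\kappa=c/6$ we have
\begin{equation}\label{mult}
N(\e\e')\leq N(\e)N(\e')\leq N(\kappa\e\e').
\end{equation}
The left inequality holds because a unit ball is covered by at most $N(\e)$ balls of radius $\e$. For the right one, take $N(\e)$ points that are $\e$-separated in a unit ball. In the $\e/3$-ball about each, use \eqref{PN} to place $N(\e')$ points that are $c\e\e'/3$-separated. All of these together form a $c\e\e'/3$-separated subset of a ball of radius $2$, and we apply \eqref{PN} again.

By Fekete's lemma, $\log N(\e)/\log(1/\e)$ converges as $\e\to0$ to its infimum $D$, so $N(\e)\geq\e^{-D}$. Iterating the right side of \eqref{mult} gives $N(\e)^j\leq N((\kappa\e)^j)$, and letting $j\to\infty$ gives $N(\e)\leq(\kappa\e)^{-D}$. As balls are infinite sets, $D>0$. Together with \eqref{PN} this yields
\begin{equation}\label{packing}
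P(B(x,r),\e)\asymp(r/\e)^D,\qquad0<\e\leq r.
\end{equation}

We next show that $D=Q$. Two points of an $e^{-aT}$-separated subset of $B(x,1/2)$ are at $d^u$-distance exactly $1$ at some time in $[0,T]$. By (C) they are then a definite distance apart in $M$, so $h\geq aD$. Conversely, given a small $\eta>0$, (B) provides finitely many unit balls such that every point of $M$ is within $d^{cs}$-distance $\eta$ of one of them. Choose a maximal $\eta e^{-aT}$-separated subset of each. By \eqref{rho} and the boundedness of $Df^t|_{E^{cs}}$ for $t\geq0$, every orbit stays $O(\eta)$-close during $[0,T]$ to the orbit of a chosen point. There are $O_\eta(e^{aDT})$ chosen points, so $h\leq aD$.

Covering $B(x,r)$ by the $\e$-balls about a maximal $\e$-separated set now gives $\nu(B(x,r))\ls r^Q$. For the lower bound, take any cover of $B(x,r)$ by balls $B(x_i,r_i)$. Finitely many of them cover the relatively compact ball $B(x,r/2)$. For $\e$ smaller than $r/2$ and than these finitely many radii, \eqref{packing} gives $(r/\e)^Q\ls\sum_i(r_i/\e)^Q$. Hence $\sum_ir_i^Q\gs r^Q$, and so $\nu(B(x,r))\gs r^Q$.
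\end{proof}

We now compare $\nu$ with the Riemannian volume $\vol$ on unstable leaves. For $z,q$ in the same leaf put $k(z,q)=\max\{0,1-d^u(z,q)\}$, and define functions on $M$ by
\[
m(z)=\int_{\W^u(z)}k(z,q)\,d\nu(q),\qquad
g(q)=\int_{\W^u(q)}\frac{k(z,q)}{m(z)}\,d\vol(z).
\]

\begin{lem}\label{density}
The function $g$ is positive and continuous on $M$. Let $W=\W^u(x)$, let $\Phi\in C_c(W\times(-\infty,\infty])$, and put $\phi=\Phi(\,\cdot\,,\infty)$. Then
\[
I(t):=\int_{f^tW}\Phi(f^{-t}z,t)\,d\vol(z)=e^{ht}\left(\int_W\phi\cdot(g\circ f^t)\,d\nu+o(1)\right)
\quad\text{as }t\to\infty.
\]
\end{lem}

\begin{proof}
By Proposition \ref{regular}, $m$ is positive and bounded. If $y$ is close to $y'$ and $H:B(y,1)\to\W^u(y')$ is as in Lemma \ref{holonomy}, then
\[
m(y')\geq e^{-Q\e}\int_{B(y,1)}k(y',Hq)\,d\nu(q)\geq e^{-Q\e}\bigl(m(y)-\e\,\nu(B(y,1))\bigr).
\]
Exchanging $y$ and $y'$ shows that $m$ is continuous. Hence $g$ is positive, and it is continuous by (A).

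The definition of $m$ gives the first identity below. The scaling of $\nu$ and the definition of $g$ give the second. Both double integrals are over $f^tW\times f^tW$.
\begin{align*}
I(t)&=\iint\Phi(f^{-t}z,t)\,\frac{k(z,q)}{m(z)}\,d\nu(q)\,d\vol(z),\\
e^{ht}\int_W\phi\cdot(g\circ f^t)\,d\nu&=\iint\phi(f^{-t}q)\,\frac{k(z,q)}{m(z)}\,d\nu(q)\,d\vol(z).
\end{align*}
Where $k(z,q)\neq0$ we have $\rho(f^{-t}z,f^{-t}q)<e^{-at}$, so $\Phi(f^{-t}z,t)-\phi(f^{-t}q)\to0$ uniformly. There is also a fixed ball $B\subset W$ such that, for $t\geq0$, both integrands vanish unless $q\in f^tB$. The difference of the two integrals is therefore $o(1)\int_{f^tB}g\,d\nu=o(e^{ht})$.
\end{proof}

It remains to understand time averages of $g$. Fix a unit ball $B_0$ in an unstable leaf $W_0$, and for $s>0$ put
\[
g_s=s\int_0^\infty e^{-st}\,g\circ f^t\,dt,\qquad
\bar g_s=\frac1{\nu(B_0)}\int_{B_0}g_s\,d\nu.
\]
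Both take values in $[\min g,\max g]$.

\begin{lem}\label{averages}
On every unstable leaf $W$ we have $g_s-\bar g_s\to0$ in the weak* topology of $L^\infty(W,\nu)$ as $s\to0$.
\end{lem}

\begin{proof}
If $q\in\W^{cs}(p)$ then $d^M(f^tp,f^{t+\tau}q)\to0$ for some $\tau$. Since $g$ is uniformly continuous and a fixed shift of time changes $g_s$ by $O(s)$, it follows that $g_s(p)-g_s(q)\to0$ as $s\to0$.

Let $F$ be a weak* limit of $g_s-\bar g_s$ on $W\cup W_0$ along a sequence $s\to0$. By weak* compactness it suffices to prove that $F=0$. Let $S:B\to B'$ be a map from Lemma \ref{similar} between balls of $W\cup W_0$ with radii $r$ and $r'$. For Borel sets $E\subset B$,
\begin{equation}\label{jacobian}
(cr'/r)^Q\,\nu(E)\leq\nu(SE)\leq(r'/r)^Q\,\nu(E).
\end{equation}
So composition with $S$ is weak* continuous from $L^\infty(B')$ to $L^\infty(B)$. Since $g_s\circ S-g_s\to0$ pointwise and boundedly, $F\circ S=F$ almost everywhere on $B$.

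By Proposition \ref{regular} the measure $\nu$ is doubling, so the Lebesgue differentiation theorem holds for it \cite[Chapter 1]{Hei01}. Choose a Lebesgue point $p_0\in W_0$ of $F$. Fix any ball $B$, take $B'=B(p_0,r')$, and let $r'\to0$. By \eqref{jacobian} and Proposition \ref{regular},
\[
\int_B|F-F(p_0)|\,d\nu=\int_B|F\circ S-F(p_0)|\,d\nu
\ls\frac{r^Q}{\nu(B')}\int_{B'}|F-F(p_0)|\,d\nu\longrightarrow0.
\]
Thus $F$ is almost everywhere constant on $W\cup W_0$. Its integral over $B_0$ vanishes by the definition of $\bar g_s$, so $F=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:PS}]
The estimate on balls is Proposition \ref{regular}. Put $s=\sigma-h$ and $Z(\sigma)=\bar g_s/s$. This does not depend on $x$, and $Z(\sigma)\asymp(\sigma-h)^{-1}$.

By Proposition \ref{completion} we may regard $\Phi$ as an element of $C_c(W\times(-\infty,\infty])$, where $W=\W^u(x)$. As the flow has unit speed and is orthogonal to $E^u$, the volume of $\X_x$ is the product of $dt$ with the unstable volume at height $t$. Hence
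\[
s\int\Phi\,d\mu_{\sigma,x}=s\int_\R e^{-st}\,e^{-ht}I(t)\,dt.
\]
The function $I$ is locally bounded and vanishes for very negative $t$. So Lemmas \ref{density} and \ref{averages} give, as $s\to0$,
\[
s\int\Phi\,d\mu_{\sigma,x}=\int_W\phi\,g_s\,d\nu+o(1)=\bar g_s\int_W\phi\,d\nu+o(1).
\]
Dividing by $\bar g_s\geq\min g>0$ completes the proof.
\end{proof}

The scaling law $\nu(f^tE)=e^{ht}\nu(E)$ and Lemma \ref{holonomy} are the properties from which the measure of maximal entropy is assembled as a local product at the end of \cite[Section 5]{Bu25}. That step is unchanged.

\end{document}
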